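\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dH}{d_{\mathrm h}}
\newcommand{\dV}{d_{\mathrm v}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cosym}{cosym}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Local integrable structures of the WDVV equations]
{All local integrable structures for a generalized Monge--Amp\`ere equation
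and for the WDVV equations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $u_{yyy}-u_{xxy}^2+u_{xxx}u_{xyy}=0$ is the simplest WDVV system.
For the WDVV system of any dimension $N\ge3$ and any metric, near a semisimple
point, we find all local symmetries, all conservation laws of degree one, all
cosymmetries, and all local symplectic, Hamiltonian and recursion operators.
No bound on the order and no polynomiality is assumed. The equation above
turns out to be the only WDVV system with a local symplectic structure.
\end{abstract}
\maketitle

\section*{Introduction}

The third-order Monge--Amp\`ere equation
\begin{equation}\label{MA}
u_{yyy}-u_{xxy}^2+u_{xxx}u_{xyy}=0
\end{equation}
is the associativity (WDVV) equation \cite{Du} in dimension $N=3$ with an
isotropic unit. Kersten, Krasil'shchik, Verbovetsky and Vitolo \cite{KKVV}
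studied it without passing to an evolutionary form. By computer algebra they
found twelve local symmetries, eleven local cosymmetries, the symplectic
operator $D_x$ and a number of nonlocal structures. They also stated that
$D_x$ is the only local operator, but gave no argument covering all orders.

Much is known about the existence of such structures. The hydrodynamic form of
\eqref{MA} is related to the three-wave system \cite{MF} and is bi-Hamiltonian
\cite{FGMN}. The latter result was extended to other metrics and low
dimensions in \cite{VV,LOV}, and one Hamiltonian operator for the hydrodynamic
form is known for all $N$ \cite{OV}. Nonlocal symmetries were constructed in
\cite{CKS,Se}, and higher commuting flows in canonical coordinates in
\cite{vdL,AvdL}. The completeness results we know of concern low orders only:
point symmetries for $N=3,4$ \cite{GMP,CG} and conservation laws of
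hydrodynamic type for $N=3$ \cite{MF}.

Our aim is a classification in all orders, for every $N\ge3$ and every metric,
for the equations on the prepotential itself. The answer is as follows.
\begin{enumerate}
\item The conservation laws consist of $N-1$ infinite series and $N^2-1$
polynomial laws. The last number is larger in three cases with $N\le4$
(Theorem~\ref{thCL}).
\item The symmetries consist of $N-1$ commuting series and $N^2+1$ point
symmetries, or $N^2+3$ if the unit is isotropic (Theorem~\ref{thSym}).
\item Local recursion operators are constants, and local Hamiltonian operators
are zero. A nonzero local symplectic operator exists only for \eqref{MA},
where it is a multiple of $D_x$ (Theorem~\ref{thOp}).
\item Cosymmetries come from conservation laws, apart from one additional
cosymmetry of \eqref{MA} (Theorem~\ref{thCo}).
\end{enumerate}

The infinite series are those given by the dressing method \cite{DS,AvdL}; the
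new statement is that the lists are complete. We borrow from \cite{FF} the idea
of reading jet coordinates off the dressing matrix, and from \cite{BG} that of
studying a conservation law through a closed $2$-form (see \cite{FG} for a
classification of this kind for the sinh-Gordon equation).

Section~\ref{sec1} fixes the setting and constructs a basis of Cartan forms
adapted to the characteristics. Section~\ref{sec2} contains the theorems and
their proofs.

\section{Theoretical background}\label{sec1}

\subsection{Jets and equations}
We use the language of \cite{KV}. Let $V=\C^N$, $N\ge3$, with
$\ip vw=v^Tw$, and let $0\ne e\in V$. Every metric takes this form in a
suitable basis. Put $\varepsilon=1$ if $\ip ee=0$ and $\varepsilon=0$
otherwise. For vectors, $v\wedge w$ is the matrix $vw^T-wv^T$.

For a function $F(t)$ on $V$ put $g=\grad F$, $H=\Hess F$ and $A=dH$. The WDVV
equations, without the quasihomogeneity condition, are
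\begin{equation}\label{WDVV}
\partial_eF=\tfrac12\ip tt,\qquad A\wedge A=0 .
\end{equation}
Thus $He=t$, and $v\circ w=A(v)w$ is a commutative associative product with
unit~$e$. By the first equation, $F$ is the sum of a fixed cubic form and a
function $u$ on $V/\C e$. Let $\E$ be the infinite prolongation of the
resulting system for~$u$. For $N=3$, $\varepsilon=1$ this is \eqref{MA}.

Fix a point of $\E$ where the algebra $(V,\circ)$ is semisimple.
\emph{Functions} are germs at this point of holomorphic functions of finitely
many jet coordinates; they form an algebra $\F$. The total derivative along
$v\in V$ is denoted by $D_v$, so $D_e=0$ on~$\F$. The letter $D$ stands for an
$\F$-linear combination of the $D_v$, and $\D$ is the ring of operators in
total derivatives. We take the horizontal and vertical differentials $\dH$,
$\dV$ to commute.

\subsection{Internal coordinates}
We recall the description from \cite[Lecture~3]{Du}. The idempotents of
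$(V,\circ)$ are $h_i\psi_i$, where $\Psi=(\psi_1,\dots,\psi_N)$ is an
orthonormal frame and $h_i=\ip e{\psi_i}\ne0$. Every such frame occurs, so
$\Psi$ parametrizes the third derivatives. Put $D_i=D_{h_i\psi_i}$ and
$p_i=\psi_i\psi_i^T$. Then $A=\sum p_i\sigma_i$, where the $1$-forms $\sigma_i$
are dual to the $D_i$. Put $\sigma_{ij}=\sigma_i-\sigma_j$. The identity
$\dH A=0$ means that
\begin{equation}\label{rot}
\dH\sigma_i=0,\qquad \psi_i^T\dH\psi_j=\gamma_{ij}\sigma_{ij},\qquad
\gamma_{ij}=\gamma_{ji}\quad(i\ne j).
\end{equation}
The integrability conditions of \eqref{rot} form the Darboux--Egorov system
$D_k\gamma_{ij}=\gamma_{ik}\gamma_{kj}$ ($k\neq i,j$),
$\sum_kD_k\gamma_{ij}=0$. It is compatible, since
$D_l(\gamma_{ik}\gamma_{kj})$ is symmetric in $k,l\ne i,j$. Each of its
solutions, with arbitrary initial values of $\Psi$ and of the $2$-jet of $u$,
gives a solution of \eqref{WDVV}. Hence the internal coordinates on $\E$ are
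those of the space $J$ of $2$-jets of $u$, the frame $\Psi$ (order~$3$), and
the $D_i^m\gamma_{ij}$, $i<j$ (order $m+4$). In each order $\ge2$ there are
$r=N(N-1)/2$ of them.

A point of $J$, together with the position of $t$ along $e$, is a triple
$(H,g,F)$ with $\ip ge=\frac12\ip{He}{He}$. For a symmetric matrix $p$ define
a vector field by
\[
\partial_pH=p,\qquad \partial_pg=Hpe,\qquad \partial_pF=\ip g{pe}.
\]
The unit matrix gives the translation along $e$, which commutes with all
$\partial_p$, so these fields descend to $J$. On functions of order $\le3$,
\begin{equation}\label{D3}
D_i=\partial_{p_i}+\sum\nolimits_{k\ne i}\gamma_{ik}Z_{ik},
\end{equation}
where the fields $Z_{ik}=-Z_{ki}$ on $O(N)$ are dual to the forms
$\vartheta_{ik}=\psi_i^Td\psi_k$.

\subsection{A twisted loop algebra}\label{loop}
Let $\fg_d$ be $\so_N$ for even $d$ and the space of traceless symmetric
matrices for odd $d$. Put
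\begin{gather*}
\fk_2=\{k\in\so_N\mid ke=0\},\qquad \fk_3=\{s\in\fg_1\mid\ip e{se}=0\},\\
\fn=\bigoplus_{d\ge1}z^d\fg_d,\qquad
\fk=z^2\fk_2\oplus z^3\fk_3\oplus\bigoplus_{d\ge4}z^d\fg_d .
\end{gather*}
For the trace form, $\fk_2^\perp=V\wedge e$ and $\fk_3^\perp=\C\Pi$, where
$\Pi$ is the traceless part of $ee^T$. The field $[\partial_p,\partial_q]$
shifts $g$ by $[p,q]e$ and fixes $H$ and $F$, while
$[\partial_s,[\partial_p,\partial_q]]
=-\frac12\ip e{[s,[p,q]]e}\,\partial/\partial F$. So $zp\mapsto\partial_p$
extends to a transitive action of $\fn$ on $J$. It identifies $J$ with the
unipotent group whose Lie algebra is $\fn/\fk$.

We need a presentation of $\fn$. This algebra is the nilradical of the maximal
parabolic subalgebra of $A^{(2)}_{N-1}$ defined by the long simple root
$\alpha_*$. By the Garland--Lepowsky theorem \cite{GL}, $H_2(\fn)$ is the sum
of the irreducible $\so_N$-modules with extreme weights $2\alpha_*+\alpha$,
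where $\alpha$ is a simple root adjacent to $\alpha_*$. There is one such
module, except for $N=4$, when there are two and $O(4)$ exchanges them. So the
defining relations of $\fn$ are quadratic and form an irreducible
$O(N)$-module. Therefore \emph{$\fn$ is generated by $z\fg_1$ subject only to
the relations $[zp,zq]=0$ for $p,q$ diagonal in a common orthonormal frame}.

\subsection{Cartan forms}
Fix a constant vector $\partial_x$ for which all $\sigma_{ij}(\partial_x)$ are
nonzero at the base point. There are series $W=\Psi(1+O(z^{-1}))$ and
$\Lambda=\diag(\lambda_i)$ over $\F$ such that
\begin{equation}\label{dress}
\dH W=zAW-W\Lambda,\qquad W(-z)^TW(z)=1,\qquad
\lambda_i=\sum_{s=-1,1,3,\dots}\lambda_i^sz^{-s},
\end{equation}
where the $\lambda_i^s$ are closed horizontal $1$-forms and
$\lambda_i^{-1}=\sigma_i$. To get them \cite{DS}, diagonalize
$D_x-zA(\partial_x)$ by $\Psi$ and then by successive factors
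$\exp(z^{-d}w_d)$ with off-diagonal $w_d\in\F\otimes\fg_d$. Flatness of
$\dH-zA$ forces the other components to be diagonal and $\Lambda$ to be closed.
Put $\lambda_{ij}=\lambda_i-\lambda_j$ and $P_i=WE_{ii}W^{-1}$. Then
$\dH P_i=z[A,P_i]$.

Let $M$ be the $\D$-module of Cartan $1$-forms; it is generated by
$\theta=\dV u$. Let $M_k$ be spanned over $\F$ by the $\dV f$ with $f$ of order
$\le k$. The exterior ideal $(M_k)$ is $\dV$-closed. Put
\[
\omega=W^{-1}\dV W-zW^{-1}(\dV H)W,\qquad
\omega_{ij}=\sum\nolimits_{m\ge-1}\omega_{ij}^mz^{-m}.
\]
From \eqref{dress} we get $\omega_{ji}^m=(-1)^{m+1}\omega_{ij}^m$ and
\[
\dH\omega=[\Lambda,\omega]-\dV\Lambda+z^2W^{-1}[A,\dV H]W .
\]
The entries of $\dV H$ lie in $M_2$. Hence, for $i\ne j$,
\begin{align}
D\omega_{ij}^m&\equiv\sigma_{ij}(D)\,\omega_{ij}^{m+1}
+\sum\nolimits_{s\ge1}\lambda^s_{ij}(D)\,\omega_{ij}^{m-s}
&&\bmod M_2,\label{Dom}\\
\dH\omega_{ii}&\equiv-\dV\lambda_i&&\bmod M_2,\label{Ddiag}\\
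\dV\omega&\equiv-\omega\wedge\omega&&\bmod (M_2).\label{MC}
\end{align}
The forms $\omega_{ij}^{-1}=-\psi_i^T(\dV H)\psi_j$, $i<j$, span $M_2/M_1$,
because $(\dV H)e=0$. By \eqref{Dom} and induction, the $r$ forms
$\omega_{ij}^m$, $i<j$, lie in $M_{m+3}$ and span $M_{m+3}/M_{m+2}$, which has
rank $r$. So \emph{the $\omega_{ij}^m$ with $i<j$, $m\ge-1$ complete a basis of
$M_1$ to a basis of $M$}. Coefficients of forms always refer to this basis.
Let $S_{ij}=S_{ji}$ be the $\F$-span of the $\omega_{ij}^m$, $m\ge-1$.

\begin{lemma}\label{basic}
Let $i,j,l$ be distinct.
\begin{enumerate}
\item[(a)] If $k\ge3$ and $D\beta\in M_k+S_{ij}$ for all
$D\in\ker\sigma_{ij}$, then $\beta\in M_{k-1}+S_{ij}$.
\item[(b)] If $k\ge2$ and $\beta\equiv\sum f_m\omega_{ij}^m\bmod M_k$, then for
$p,q\ge k-2$ the coefficient of $\omega_{il}^p\wedge\omega_{lj}^q$ in
$\dV\beta$ is $-f_{p+q}$.
\item[(c)] A holomorphic or meromorphic function $f$ killed by all
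$D\in\ker\sigma_{ij}$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $\beta$ contains $\omega_{ab}^m$ with $\{a,b\}\ne\{i,j\}$ and
$m\ge k-3$, and take the largest such $m$. Choose $D\in\ker\sigma_{ij}$ with
$\sigma_{ab}(D)=1$. By \eqref{Dom}, $D\beta$ contains $\omega_{ab}^{m+1}$,
a contradiction.

(b) Use \eqref{MC} modulo the ideal generated by $M_k+S_{ij}$.

(c) We have $\dH f=f_1\sigma_{ij}$, and $\sigma_{ij}$ has order $3$. So
$D\dV f\in M_3$ for $D\in\ker\sigma_{ij}$. By (a), $\dV f\in M_2+S_{ij}$.
Since $\dV f$ is closed, (b) shows that $f$ has order $\le2$. Then
$\partial_{p_l}f=0$ for an open set of unit vectors $\psi_l$. The corresponding
$p_l$ span the symmetric matrices, and $\fn$ is transitive on $J$.
\end{proof}

\subsection{Symmetries and conservation laws}
A \emph{symmetry} is a function $\varphi\in\F$ that satisfies the linearized
equation
\begin{equation}\label{lin}
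\dH[A,\Hess\varphi]=0,
\end{equation}
the Hessian being taken in total derivatives. Equation \eqref{lin} for $\theta$
generates all relations in the $\D$-module $M$. Indeed, it makes the
$\psi_i^T(\dV A)\psi_j$ proportional to $\sigma_{ij}$, and so leaves at most
$r$ generators in each order $\ge2$. Thus $\sym\E=\Hom_\D(M,\F)$.

For a $\D$-module $Q$, let $H^1(Q)$ be the space of closed $Q$-valued
horizontal $1$-forms on $V/\C e$ modulo exact ones. \emph{Conservation laws},
\emph{cosymmetries} and \emph{variational $2$-forms} are the elements of
\[
\Cl\E=H^1(\F),\qquad \cosym\E=H^1(M),\qquad H^1(\textstyle\bigwedge^2M),
\]
and $\dV$ induces maps $\delta$ between these spaces. For $N=3$ these are the
notions of \cite{KKVV}.

\begin{lemma}\label{normal}
Every class in $H^1(M\otimes_\F Q)$ has a representative with values in
$M_2\otimes Q$, unique up to $\dH(M_1\otimes Q)$. Modulo $M_1\otimes Q$ it has
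the form $\sum_{i<j}\sigma_{ij}\,\omega_{ij}^{-1}\otimes c_{ij}$.
\end{lemma}

\begin{proof}
Let a closed form have values in $M_k\otimes Q$, $k\ge2$, and leading part
$\sum\omega_{ij}^{k-3}\otimes\tau_{ij}$. By \eqref{Dom},
$\sigma_{ij}\wedge\tau_{ij}=0$, so $\tau_{ij}=\sigma_{ij}c_{ij}$. If $k\ge3$,
subtracting $\dH\sum\omega_{ij}^{k-4}\otimes c_{ij}$ lowers $k$. Uniqueness
holds because $D_x$ raises the order in the first factor by exactly one.
\end{proof}

\subsection{The $\ell$- and $\ell^*$-coverings}
The module $M$ consists of the fiberwise linear functions on the
$\ell$-covering of $\E$. The corresponding module $M^*$ for the
$\ell^*$-covering is characterized by an isomorphism, natural in $Q$,
\begin{equation}\label{green}
H^1(M\otimes_\F Q)=\Hom_\D(M^*,Q).
\end{equation}
For $N=3$ this is the Green formula, and $M^*$ is given by $\ell^*_\E(p)=0$ as
in \cite{KKVV}.

For any $N$ it is constructed as follows. By \eqref{Dom}, $M$ is a free
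$\F[D_x]$-module of rank $r$. If $q=(q^a)$ is a basis, then $D_vq=\ell_vq$ for
some matrices $\ell_v$ over $\F[D_x]$. Let $M^*$ be free over $\F[D_x]$ with a
basis $p=(p_a)$ and $D_vp=-\ell_v^*p$. The operator $D_x$ is injective on
$M\otimes Q$, and the elements $\sum q^a\otimes c_a$ form a complement to its
image. Such an element is the $dx$-component of a closed form, which is then
unique, exactly when $D_vc=-\ell_v^*c$ for all $v$. This proves \eqref{green}.

The four determining equations for local operators in \cite{KKVV} describe the
following spaces:
\begin{center}
\begin{tabular}{ll}
$\Hom_\D(M,M)$&recursion operators for symmetries,\\
$\Hom_\D(M^*,M)$&operators $\sym\to\cosym$, including symplectic ones,\\
$\Hom_\D(M,M^*)$&operators $\cosym\to\sym$, including Hamiltonian ones,\\
$\Hom_\D(M^*,M^*)$&recursion operators for cosymmetries.
\end{tabular}
\end{center}

\section{Main results}\label{sec2}

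\subsection{Conservation laws}

\begin{theorem}\label{thCL}
The classes of $\lambda^s_{iN}$, $1\le i<N$, $s=-1,1,3,\dots$, are linearly
independent. Their span has a complement in $\Cl\E$ isomorphic to
$(\fk/[\fk,\fk])^*$. It consists of classes $\tr(bA)$, where $b$ is a traceless
symmetric matrix of polynomials on $J$. Its dimension is
\[
\begin{array}{c|ccc}
&N=3&N=4&N\ge5\\\hline
\varepsilon=0&9&15&N^2-1\\
\varepsilon=1&10&16&N^2-1
\end{array}
\]
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to order $3$.} Let $\kappa$ be a closed horizontal
$1$-form. By Lemma~\ref{normal} there is $\mu\in M$, unique modulo $M_1$, such
that $\dV\kappa-\dH\mu$ has values in $M_2$. Put $\Theta=\dV\mu$. Then
$D\Theta\in(M_2)$ for all $D$. The class of $\Theta$ modulo $(M_2)$ is linear
in $\kappa$, and it vanishes if $\kappa$ is exact or has order $\le3$.
Conversely, if it vanishes, then $\mu$ is closed along the fibers of $\E\to J$.
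So $\mu\equiv\dV f\bmod M_2$, and $\kappa-\dH f$ has order $\le3$.

Let $s\ge1$ be odd and $\kappa=\sum a_i\lambda_i^s$ with constant $a_i$. By
\eqref{Ddiag} and \eqref{MC},
\begin{equation}\label{Th}
\Theta\equiv\sum_{i<j}(a_i-a_j)\Theta_{ij}^s,\qquad
\Theta_{ij}^s=\sum_{p+q=s,\ p,q\ge0}\omega_{ij}^p\wedge\omega_{ji}^q
=-\Theta_{ji}^s\ne0 .
\end{equation}
Hence the $\lambda_{iN}^s$, $s\ge1$, are independent modulo conservation laws
of order $\le3$.

For arbitrary $\kappa$, let $\Theta_{IK}^{p,q}$ be the coefficient of
$\omega_I^p\wedge\omega_K^q$ in $\Theta$, where $I,K$ are pairs $i<j$ and
$p,q\ge-1$. For $p,q\ge0$, the same coefficient in $D\Theta$ gives
\begin{equation}\label{rec}
\sigma_I(D)\Theta_{IK}^{p-1,q}+\sigma_K(D)\Theta_{IK}^{p,q-1}
+D\Theta_{IK}^{p,q}+\dots=0,
\end{equation}
where the dots are a combination of the $\Theta_{IK}^{p',q'}$ with $p'+q'>p+q$.
Fix $I,K$, let $s$ be the largest $p+q$ with $\Theta^{p,q}_{IK}\neq0$, and
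suppose $s\ge0$. Consider \eqref{rec} with $p+q=s+1$. If $I\ne K$, then
$\sigma_I,\sigma_K$ are independent and all coefficients of degree $s$ vanish,
which is absurd. So $I=K$, and these coefficients agree up to alternating
signs. Skew-symmetry then forces $s$ to be odd. Taking $p+q=s$ and
$D\in\ker\sigma_I$, we see from Lemma~\ref{basic}(c) that they are constant.

Thus, if $\Theta\notin(M_2)$, then modulo $(M_2)$ it equals
$\sum_{i<j}c_{ij}\Theta_{ij}^s$ plus terms $\omega_I^p\wedge\omega_I^q$ with
$p+q<s$. Here $s$ is odd and the $c_{ij}=-c_{ji}$ are constants. Take distinct
$i,j,k$ and put $T(z)=\omega_{ij}\wedge\omega_{jk}\wedge\omega_{ki}$. By
\eqref{MC}, the part of $\dV\Theta_{ij}^s$ with one factor from each of
$S_{ij},S_{jk},S_{ki}$ is, modulo $(M_2)$, the coefficient of $z^{-s}$ in
$T(z)-T(-z)$. So the coefficient of
$\omega_{ij}^s\wedge\omega_{jk}^0\wedge\omega_{ki}^0$ in $\dV\Theta=0$ is
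$2(c_{ij}+c_{jk}+c_{ki})$. Hence $c_{ij}=a_i-a_j$ with $\sum a_i=0$. By
\eqref{Th}, subtracting $\sum a_i\lambda_i^s$ from $\kappa$ lowers $s$. By
induction we may assume that $\kappa$ has order $\le3$.

\emph{Step 2: dependence on third derivatives.} This step is a local analogue
of Gleason's theorem \cite{Gl}. Write $\kappa=\sum f_i\sigma_i$ with
$\sum f_i=0$. Closedness means $D_if_j=D_jf_i$. By \eqref{D3}, the terms linear
in $\gamma$ give $Z_{ik}f_j=0$ for $j\ne i,k$ and $Z_{ij}f_j=Z_{ji}f_i$. So,
with $d$ denoting the differential in $\Psi$ alone,
$df_j=2\sum_{i\ne j}B_{ij}\vartheta_{ij}$ for some $B_{ij}=B_{ji}$. Put
$B_{ii}=f_i$ and
\[
\Xi=dB+[\vartheta,B]=\Psi^Td(\Psi B\Psi^T)\Psi .
\]
Then $\Xi_{ii}=0$ and $d\Xi+\vartheta\wedge\Xi+\Xi\wedge\vartheta=0$. The
diagonal of this identity reads $\sum_j\vartheta_{ij}\wedge\Xi_{ij}=0$.
Cartan's lemma and the symmetry of $\Xi$ give $\Xi_{ij}=c_{ij}\vartheta_{ij}$.
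The off-diagonal entries now read
\[
dc_{ij}\wedge\vartheta_{ij}
+\sum\nolimits_{k\ne i,j}(c_{ik}+c_{kj}-c_{ij})\,
\vartheta_{ik}\wedge\vartheta_{kj}=0 .
\]
So $c_{ij}=c_{ik}+c_{kj}$ and $dc_{ij}$ is proportional to $\vartheta_{ij}$,
whence $dc_{ij}=0$. Write $c_{ij}=a_j-a_i$ with $\sum a_i=0$. Then
$b=\Psi(B-\diag a)\Psi^T$ does not depend on $\Psi$, and
\begin{equation}\label{low}
\kappa=\tr(bA)+\sum a_i\sigma_i ,
\end{equation}
where $b$ is traceless and $b$, $a_i$ are functions on $J$. This representation
is unique, since $\tr(bp_i)=-a_i$ for an open set of frames forces $b$ to be
scalar.

Put $\beta(p,q)=\partial_p\tr(bq)-\partial_q\tr(bp)$. The remaining terms of
$D_if_j=D_jf_i$ give
$\beta(p_i,p_j)=\partial_{p_j}a_i-\partial_{p_i}a_j$. This identity is
polynomial in $\Psi$ and insensitive to the signs of the $\psi_k$, so it holds
on all of $O(N)$. Comparing the index pairs $(i,j)$ and $(i,k)$ at the same two
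projectors, we get $\partial_p(a_j-a_k)=0$ for all $p$. So the $a_i$ are
constant, and $\tr(bA)$ is closed.

\emph{Step 3: Lie algebra cohomology.} The form $\tr(bA)$ is closed if and only
if $\beta(p,q)=0$ for all $p,q$ diagonal in a common orthonormal frame. By the
presentation in \S\ref{loop}, this says that $zp\mapsto\tr(bp)$ extends to a
$1$-cocycle of $\fn$ with values in the functions $\mathscr O$ on $J$. If
\eqref{low} equals $\dH f$, then $f\in\mathscr O$, so by uniqueness all $a_i=0$
and the cocycle is the coboundary of $f$. The complement in the theorem is
therefore $H^1(\fn,\mathscr O)$.

By the Poincar\'e lemma, $H^q(\fn/\fk,\mathscr O)=0$ for $q>0$. The
Hochschild--Serre sequence then identifies $H^1(\fn,\mathscr O)$ with the
$\fn/\fk$-invariants in $\mathscr O\otimes(\fk/[\fk,\fk])^*$. An invariant is
determined by its value at one point, and this value is arbitrary. As the group
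$J$ is unipotent, the same holds with polynomials in place of $\mathscr O$.

\emph{Step 4: the dimension of $\fk/[\fk,\fk]$.} Degrees $2$ and $3$ contribute
$\dim\fk_2+\dim\fk_3=N^2-N-1$. We have $\fk_2=\so_{N-1}$ if $\varepsilon=0$. If
$\varepsilon=1$, then $\fk_2=\so(U)\ltimes(U\wedge e)$, where
$e^\perp=\C e\oplus U$. Degree $4$ contributes
$N-1+\dim\fk_2/[\fk_2,\fk_2]$. The last summand is $1$ for $N=3$ and for
$(N,\varepsilon)=(4,1)$, and $0$ otherwise.

Degree $5$ is dual to $\{c\in\fg_1\mid[\fk_2,c]\subset\C\Pi\}$. For
$\varepsilon=0$ this is $\C\Pi$, because $\fg_1/\C\Pi$ has no
$\so_{N-1}$-invariants. For $\varepsilon=1$, grade $\fg_1$ by the element of
$\so_N$ that fixes $e$ and kills $U$; then $\Pi$ has weight $2$. A component of
$c$ of weight other than $1$ is killed by $U\wedge e$, so it lies in the top
weight space $\C\Pi$. The weight $1$ space is isomorphic to $U$, and the
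component in it must be $\so(U)$-invariant. So degree $5$ contributes $2$ for
$(N,\varepsilon)=(3,1)$ and $1$ otherwise.

In a generic orthonormal frame, $\fk_3$ contains a diagonal matrix with
distinct entries, and every symmetric matrix lies in $\fk_3$ modulo diagonal
ones. Hence $[\fk_3,\fk_3]=\so_N$ and, varying the frame,
$[\fk_3,\so_N]=\fg_1$. So degrees $\ge6$ contribute nothing, and the table
follows.
\end{proof}

\subsection{Symmetries}
For odd $n\ge3$, let $\varphi_{i,n}$ be the coefficient of $z^{3-n}$ in
$\ip e{P_ie}$. The sum $\sum_i\varphi_{i,n}$ is constant.

\begin{theorem}\label{thSym}
The space $\sym\E$ is the direct sum of the commutative algebra with basis
$\varphi_{i,n}$, $1\le i<N$, $n=3,5,\dots$, and the algebra of point
symmetries. The latter has dimension $N^2+1+2\varepsilon$ and is spanned by
\begin{enumerate}
\item polynomials of degree $\le2$ on $V/\C e$ and the translations $D_vu$;
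\item the scaling $3F-\ip tg$;
\item $cF-\ip{bt}g$, where $b\in\so_N$ and $be=ce$;
\item for $\varepsilon=1$ only, $\ip et\,(2F-\ip tg)+\frac18\ip tt^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: these are symmetries.} We use the construction of \cite{CKS}. Let
$\dH\xi=z[A,\xi]$, $\xi_\pm=\xi\pm\xi^T$ and $\varphi=\ip e{\xi e}$. Then
$\dH\xi_\pm=z[A,\xi_\mp]$, and so
\begin{equation}\label{sq}
\grad\varphi=z\xi_-e,\qquad \Hess\varphi=z^2\bigl(A(\xi_+e)-\xi_+\bigr).
\end{equation}
Hence $D_e\varphi=0$, and $[A,\Hess\varphi]=-z\,\dH\xi_-$ is closed. Taking
$\xi=P_i$ shows that the $\varphi_{i,n}$ are symmetries.

Items (1)--(3) generate evident transformations of \eqref{WDVV}. The function
$\varphi$ in (4) is killed by $D_e$ when $\ip ee=0$. With $w=g-Ht$ one finds
$[A,\Hess\varphi]=\dH(t\wedge w)+(Aw)\wedge e$, and $Aw$ is closed because
$\dH w=-At$. Projecting the vector fields to $V/\C e$ shows that (1)--(4) are
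independent. Their number is
$\frac12N(N+1)+(N-1)+1+(\dim\fk_2+\varepsilon)+\varepsilon=N^2+1+2\varepsilon$.

\emph{Step 2: reduction to order $1$.} Let $\varphi$ be a symmetry of order
exactly $n\ge2$. The Lie derivative $L$ along its evolutionary field commutes
with $\dV$ and with the $D_v$, and $LM_k\subset M_{k+n}$. Write
\[
L\theta=\dV\varphi\equiv\sum_{i<j}c_{ij}h_ih_j\omega_{ij}^{n-3}
\equiv-\sum_{i<j}c_{ij}D_i^{n-1}D_j\theta\mod M_{n-1},
\]
and put $c_{ji}=(-1)^nc_{ij}$. As $\theta$ generates $M$, the map $L$ acts on
all leading terms by the operator on the right. So, for $i\ne j$,
\begin{equation}\label{lead}
L\omega_{ij}^m\equiv c_{ij}\omega_{ij}^{m+n}\mod M_{m+n+2}.
\end{equation}

Apply $L$ to \eqref{Dom} with $D=D_v$, and take $\F$-linear combinations of the
results. For $D\in\ker\sigma_{ij}$ this gives
\[
DL\omega_{ij}^m\equiv\sum\nolimits_{s\ge1}\lambda_{ij}^s(D)L\omega_{ij}^{m-s}
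\mod M_{n+2}+(S_{ij}\cap M_{m+4}).
\]
Lemma~\ref{basic}(a) and induction on $m$ yield
$L\omega_{ij}^m\in M_{n+1}+S_{ij}$. For $m=0$ the congruence says
$DL\omega_{ij}^0\in M_{n+2}$, since $n\ge2$. By \eqref{lead} this means
$Dc_{ij}=0$, so $c_{ij}$ is constant by Lemma~\ref{basic}(c).

Now compare the coefficients of $\omega_{il}^n\wedge\omega_{lj}^n$ in
$\dV L\omega_{ij}^n=L\dV\omega_{ij}^n$. On the left it is $-c_{ij}$, by
Lemma~\ref{basic}(b). On the right, $L$ maps the ideal generated by
$M_2+S_{ij}$ into the one generated by $M_{n+2}+S_{ij}$. So by \eqref{MC} only
$-L\omega_{il}^0\wedge\omega_{lj}^n$ and $-\omega_{il}^n\wedge L\omega_{lj}^0$
contribute. Hence
\[
c_{ij}=c_{il}+c_{lj}\qquad\text{for all distinct }i,j,l .
\]
It follows that $c_{ij}=a_i-a_j$. As $c_{ji}=(-1)^nc_{ij}$ and some
$c_{ij}\ne0$, the order $n$ is odd. Finally,
$\dV P_k\equiv W[\omega,E_{kk}]W^{-1}\bmod M_2$ gives
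\[
\dV\varphi_{k,n}\equiv-2\sum\nolimits_{l\ne k}h_kh_l\omega_{kl}^{n-3}
\mod M_{n-1}.
\]
So the $\varphi_{k,n}$, $k<N$, are independent modulo lower order, and
$\varphi+\frac12\sum a_k\varphi_{k,n}$ has order less than $n$.

\emph{Step 3: order at most $1$.} Such a symmetry defines a contact field $Y$,
which preserves the functions on $J$. By \eqref{Dom} the characteristic
covectors are the multiples of the $\sigma_{ij}$, so $Y$ multiplies each
$\sigma_{ij}$ by a function. These functions coincide because
$\sigma_{ij}+\sigma_{jk}=\sigma_{ik}$, and they are constant because the
$\sigma_{ij}$ are closed. After subtracting a multiple of the scaling we have
$Y\sigma_{ij}=0$, that is, $[Y,D_i]=0$.

Let $R=Y(\Psi)\Psi^{-1}$, a skew-symmetric matrix, and let $H^\circ$ be the
traceless part of $H$. The map $\Delta(p)=\partial_pY(H^\circ)$ is linear in
$p$, has coefficients on $J$, and satisfies $\Delta(p_i)=Y(p_i)=[R,p_i]$. Hence
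$\Delta(p^2)=p\Delta(p)+\Delta(p)p$ for $p=\sum a_ip_i$. Over a point of $J$
these $p$ fill an open set. So $\Delta$ is a derivation of the Jordan algebra
of symmetric matrices, and every such derivation is the commutator with a
skew-symmetric matrix \cite{Ja}. This matrix must be $R$, so $R$ is a function
on $J$.

Apply $Y$ to the identity $D_it\equiv p_ie\bmod e$. If $G$ is the total
Jacobian matrix of $Y(t)\bmod e$, we get
\[
\ip\psi e\,G\psi\equiv\ip\psi e\,R\psi-\ip\psi{Re}\,\psi\mod e
\]
for $\psi=\psi_i$. Since $G$ and $R$ are functions on $J$, this holds for all
$\psi\in V$. Taking $\psi\in e^\perp\setminus\C e$ shows that $Re$ is
proportional to $e$. Hence $(D_iR)e=\nu_ie$ for some functions $\nu_i$.

By \eqref{rot}, $\psi_i^T(\dH R)\psi_j=Y(\gamma_{ij})\sigma_{ij}$. So the last
condition reads
\[
-Y(\gamma_{ij})h_i=\nu_ih_j\quad(j\ne i),\qquad
\sum\nolimits_{j\ne i}Y(\gamma_{ij})h_j=\nu_ih_i .
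\]
The first equation and the symmetry of $\gamma$ give
$Y(\gamma_{ij})=\alpha h_ih_j$ with a single function $\alpha$. The second
gives $\alpha\ip ee=0$. Thus $D_vR=\alpha\,v\wedge e$, and
cross-differentiation shows that $\alpha$ is constant, since $\dim V/\C e\ge2$.
Therefore $R=\alpha\,t\wedge e+b$, with $b\in\so_N$ constant and $be\in\C e$.

If $R=0$, then $G=0$. After subtracting a translation, $Y$ is then vertical and
fixes the third derivatives, so its generating function is a polynomial of
degree $\le2$. Hence the space of symmetries of order $\le1$ has dimension at
most the number found in Step~1.

\emph{Step 4: commutativity.} Give $t$, $F$, $z$ the weights $1$, $3$, $-1$.
The point symmetries have weights $0,\dots,4$, and $\varphi_{i,n}$ has the even
weight $3-n$. The bracket of $\varphi_{i,n}$ and $\varphi_{j,m}$ has the odd
negative weight $3-n-m$, so it is zero.
\end{proof}

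\begin{remark}
For \eqref{MA}, semisimplicity means that the polynomial
$\tau^3-u_{xxx}\tau^2-2u_{xxy}\tau-u_{xyy}$ has distinct roots $\tau_i$. The
twelve local symmetries of \cite{KKVV} are the point symmetries. The first
ones absent from that list are
$\varphi_{i,3}=h_i^2=(3\tau_i^2-2u_{xxx}\tau_i-2u_{xxy})^{-1}$.
\end{remark}

\subsection{The $\ell$-covering}
Make $\F\otimes\fn$ a $\D$-module by letting $D$ act as
$\nabla_Dm=Dm-z[A(D),m]$, and write $\nabla_i$, $\nabla_x$ for $D=D_i$, $D_x$.
Below, $\deg$ is the degree in $z$, and \emph{off-diagonal} refers to the
frame $\Psi$.

\begin{lemma}\label{ell}
The assignment $\theta\mapsto z\Pi$ embeds $M$ in $\F\otimes\fn$. The elements
of degree $\le2$ in the image form
$\F\otimes(\C z\Pi\oplus z^2\,V\wedge e)$.
\end{lemma}

\begin{proof}
Regard the entries of a traceless solution of $\dH\xi=z[A,\xi]$ as nonlocal
variables. Then $D\tr(m\xi)=\tr(\xi\nabla_Dm)$, and
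$\tr(z\Pi\xi)=z\ip e{\xi e}$ solves \eqref{lin}. So the homomorphism exists.
It sends $D_v\theta$ to $-z^2v\wedge e$ and, by \eqref{sq},
$\omega_{ij}^{-1}$ to $z^3(\psi_i\psi_j^T+\psi_j\psi_i^T)$. By \eqref{Dom} the
image of $\omega_{ij}^m$ has leading term
$z^{m+4}(\psi_j\psi_i^T-(-1)^m\psi_i\psi_j^T)$. These leading terms are
independent, which proves both claims.
\end{proof}

\subsection{The $\ell^*$-covering}
Let $\mathscr K$ be the field of fractions of $\F$.

\begin{lemma}\label{ellstar}
The module $M^*$ is isomorphic to the $\D$-submodule of $\F\otimes\fn$
generated by $z^2\fk_2$.
\end{lemma}

\begin{proof}
We have $\psi_i^T[A,\dV H]\psi_j=-\sigma_{ij}\omega_{ij}^{-1}$. So the leading
part of the representative in Lemma~\ref{normal} is
$\tr([A,\dV H]\otimes\zeta)$ for a unique $\zeta\in\so_N\otimes Q$. Since
$\dH\dV g=-[A,\dV H]e$, a change of representative adds to $\zeta$ an arbitrary
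element of $(V\wedge e)\otimes Q$. Hence the map $\fk_2\to Q$,
$k\mapsto\tr(k\zeta)$, is an invariant of the class, natural in $Q$.

If this invariant vanishes, the class has a representative with values in
$M_1\otimes Q$. There are no relations among the derivatives of $\theta$ of
order $\le2$. So exactness of the Koszul complex in $N-1\ge2$ variables shows
that the class is zero.

Take $Q=M^*$ and the class corresponding to the identity under \eqref{green}.
Its invariant gives elements $m_k\in M^*$, $k\in\fk_2$. They generate $M^*$,
because the projection onto the quotient by them has zero invariant.

Next take $Q=\F\otimes\fn$ and the form $z^2[A,\dV H]$. It is closed by
\eqref{lin} and $A\wedge A=0$, and its invariant is $k\mapsto z^2k$. It thus
defines a homomorphism with $m_k\mapsto z^2k$, whose image is the submodule in
the lemma. For $k\ne0$ and $i\ne j$, the element $\nabla_i\nabla_j(z^2k)$ has
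leading term
\begin{equation}\label{kk}
z^4[p_i,[p_j,k]]=-z^4\ip{\psi_i}{k\psi_j}\,\psi_i\wedge\psi_j\ne0 .
\end{equation}
So after extension of scalars the image has rank at least $r$ over
$\mathscr K[D_x]$. Since $M^*$ is free of rank $r$, the homomorphism is
injective.
\end{proof}

\subsection{Recursion, symplectic and Hamiltonian operators}

\begin{theorem}\label{thOp}
For every $N\ge3$ and every $e$,
\[
\Hom_\D(M,M)=\Hom_\D(M^*,M^*)=\C,\qquad \Hom_\D(M,M^*)=0 .
\]
The space $\Hom_\D(M^*,M)$ is zero unless $N=3$ and $\varepsilon=1$. In that
case, which is Equation~\eqref{MA}, it is spanned by the symplectic operator
$D_x$.
\end{theorem}

\begin{proof}
Extend scalars to $\mathscr K$ and identify $M$, $M^*$ with their images in
$\mathscr K\otimes\fn$. Let $Q$ be either of them. Since
$\tr(P_i\nabla_Dm)=D\tr(P_im)$, a check on the generators gives
\begin{equation}\label{trace}
\deg\tr(P_im)\le1\qquad\text{for all }m\in Q .
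\end{equation}
Equality holds for $m=z\Pi$ and for $m=z^2k$, $0\ne k\in\fk_2$. Indeed,
$P_i=p_i-z^{-1}\sum_j\gamma_{ij}\psi_i\wedge\psi_j+\dots$, so the coefficients
of $z$ are $h_i^2-\ip ee/N$ and $2\sum_j\gamma_{ij}\ip{\psi_i}{k\psi_j}$.

By \eqref{trace}, elements of $Q$ of degree $d\ge2$ have off-diagonal leading
coefficients. For $d\ge4$ all off-diagonal elements of
$\mathscr K\otimes\fg_d$ occur, by the proof of Lemma~\ref{ell} and by
\eqref{kk}. The operator $\nabla_x$ raises degrees in $Q$ by exactly one.

\emph{Step 1: a module of rank one.} Let $\mathscr L=\mathscr K((z^{-1}))$,
with $D$ acting as $\tilde D=D-\lambda_{12}(D)$. By \eqref{dress},
$\pi(m)=(W^{-1}mW)_{12}$ is a homomorphism $Q\to\mathscr L$. We claim that
every homomorphism $\chi\colon Q\to\mathscr L$ equals $f\pi$ with
$f\in\C((z^{-1}))$.

Let $\chi\ne0$ and $n=\max_m(\deg\chi(m)-\deg m)$. The maximum is finite,
because all leading terms of degree $\ge4$ arise from those of degree $4$ by
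applying $\nabla_x$. It is attained in all large degrees, because $\nabla_x$
and $\tilde D_x$ both raise the degree by exactly one.

The map induced by $\chi$ on leading terms commutes with the leading parts of
all $D$. For $\{a,b\}\ne\{1,2\}$, a choice of $D$ with $\sigma_{ab}(D)=0$,
$\sigma_{12}(D)=1$ shows that it kills the $\{a,b\}$-component. So in large
degrees it coincides with the map induced by $cz^n\pi$ for a single
$c\in\mathscr K$. Put $\chi'=\chi-cz^n\pi$. Then
\[
\chi'(\nabla_Dm)-\tilde D\chi'(m)=D(c)\,z^n\pi(m).
\]
Take $D\in\ker\sigma_{12}$ and $m$ of large degree $d$ whose leading
coefficient has only a $\{1,2\}$-component. Then $\deg\nabla_Dm\le d$, so the
left side has degree less than $d+n$, while $\deg\pi(m)=d$. Hence $D(c)=0$,
and $c$ is constant by Lemma~\ref{basic}(c). So $\chi'$ is a homomorphism with
smaller $n$, and iteration proves the claim.

\emph{Step 2: homomorphisms are multiplications.} Let $\Phi\colon Q\to Q'$ be a
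homomorphism, where $Q'$ is also $M$ or $M^*$. By Step~1, $\pi\Phi=f\pi$. Fix
$m\in Q$ and put $X=W^{-1}(\Phi m-fm)W$, so that $X_{12}=0$. The coefficients
of the series $\Phi m-fm$ have order at most some $k\ge2$, because those of $f$
are constants. Hence $\dV X\equiv[X,\omega]\bmod M_k$. If $X_{ij}=0$ for some
$i\ne j$, this gives
\[
(X_{ii}-X_{jj})\,\omega_{ij}
+\sum\nolimits_{l\ne i,j}(X_{il}\,\omega_{lj}-X_{lj}\,\omega_{il})
\equiv0\mod M_k .
\]
The forms here belong to different pairs of indices. So $X_{ii}=X_{jj}$ and
$X_{il}=X_{lj}=0$ for $l\ne i,j$. As $N\ge3$, repeating this from $X_{12}=0$
shows that $X$ is scalar. It is also traceless, so $\Phi m=fm$.

\emph{Step 3: conclusion.} Let $m$ be a generator $z\Pi$ or $z^2k$. Since
$fm\in\mathscr K\otimes\fn$, the series $f$ is a polynomial in $z^2$. Equality
in \eqref{trace} for $m$, together with \eqref{trace} for $fm$, shows that $f$
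is constant. So a nonzero $\Phi$ is a constant multiple of an inclusion
$Q\subset Q'$.

We have $M\not\subset M^*$, since all elements of $M^*$ are divisible by $z^2$.
By Lemmas \ref{ell} and~\ref{ellstar}, $M^*\subset M$ if and only if
$\fk_2\subset V\wedge e$. Now $(v\wedge e)e=\ip eev-\ip vee$, so
$\fk_2\cap(V\wedge e)$ has dimension $\varepsilon(N-2)$. This equals
$\dim\fk_2=\frac12(N-1)(N-2)$ exactly when $N=3$ and $\varepsilon=1$. For
\eqref{MA} one has $\ell_\E^*\circ D_x=-D_x\circ\ell_\E$, so $D_x$ spans the
resulting one-dimensional space.
\end{proof}

\subsection{Cosymmetries}

\begin{theorem}\label{thCo}
The map $\delta\colon\Cl\E\to\cosym\E$ is an isomorphism unless $N=3$ and
$\varepsilon=1$. For Equation~\eqref{MA} it is injective, and a complement to
its image is spanned by $2u_x-xu_{xx}-yu_{xy}$.
\end{theorem}

\begin{proof}
The operator $D_x$ is injective on $\bigwedge^pM$ for $p>0$, and the de~Rham
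cohomology of germs is trivial. So the $\mathscr C$-spectral sequence gives an
exact sequence
\[
0\to\Cl\E\xrightarrow{\ \delta\ }\cosym\E\xrightarrow{\ \delta\ }
H^1(\textstyle\bigwedge^2M).
\]
The last space is a direct summand of $H^1(M\otimes M)=\Hom_\D(M^*,M)$. By
Theorem~\ref{thOp} it vanishes outside the exceptional case.

For \eqref{MA} it is spanned by the closed form $\Omega$ of the symplectic
operator $D_x$ \cite{KKVV}. The stated cosymmetry is $D_x(3u-xu_x-yu_y)$, the
contraction of $\Omega$ with the scaling. Its image under $\delta$ is therefore
the Lie derivative of $\Omega$ along the scaling. This is nonzero, because
$\Omega$ has the weight of $\theta\wedge D_xD_y^3\theta\,dx\,dy$, which is $4$.
\end{proof}

\begin{remark}
For \eqref{MA}, Theorems \ref{thCL} and~\ref{thCo} give $10+1$ cosymmetries
outside the two infinite series, in agreement with the eleven local
cosymmetries computed in \cite{KKVV}. Theorem~\ref{thOp} is consistent with
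\cite{FGMN,VV,OV}, where operators are local with respect to the third
derivatives of $F$ rather than to $F$.
\end{remark}

\begin{remark}
Our results concern holomorphic (or, by complexification, real analytic) local
objects near semisimple points. We have not classified nonlocal structures or,
for $N\ge4$, the horizontal cohomology in degrees $2,\dots,N-2$.
\end{remark}

\end{document}
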